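\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|_n}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Phase transition for the SSEP with a slow site]{The phase transition of the exclusion\\ process with a slow site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric simple exclusion process in which particles leave one site at rate $g(n)$ and every other site at rate one. We obtain the hydrodynamic limit, for arbitrary initial profiles, and the equilibrium fluctuations whenever $ng(n)\to\theta\in[0,\infty]$. The defect is invisible if $\theta=\infty$ and impermeable if $\theta=0$. For $0<\theta<\infty$ it produces a \emph{nonlinear} Robin condition, whose coefficient $\theta\kappa$ depends on the densities on both sides of the defect. This settles a conjecture of Franco, Gon\c calves and Sch\"utz on the rates $g(n)=\alpha n^{-\beta}$. The conjecture is true for $0\le\beta<1$ and false for $\beta=1$: the predicted value $\kappa=1/2$ occurs only at full density, and $\kappa$ diverges logarithmically at low density.
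\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in the theory of hydrodynamic limits \cite{KL} is what remains of a microscopic defect once space and time are rescaled. For the symmetric simple exclusion process (SSEP) with a \emph{slow bond} of conductance $\alpha n^{-\beta}$ the answer is known \cite{FL,FGN1,FGN3}. The density solves the heat equation. The bond has no effect if $\beta<1$, gives a linear Robin condition if $\beta=1$, and gives Neumann conditions if $\beta>1$. The equilibrium fluctuations have the same three regimes \cite{FGN2}.

This paper concerns the SSEP with a \emph{slow site}, introduced by Franco, Gon\c calves and Sch\"utz \cite{FGS}. A particle jumps to each empty neighboring site at rate one, unless it sits at the origin, in which case the rate is $g(n)$. In contrast with the slow bond, the generator does not preserve linear functions of the configuration, and the current through the defect is not a gradient.

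The hydrodynamic limit and the equilibrium fluctuations were found in \cite{FGS} in two cases: $g(n)=1+o(1)$, where the defect disappears, and $g(n)=\alpha n^{-\beta}$ with $\beta>1$, where it gives Neumann conditions. The hydrodynamic limit there assumes a product initial measure whose profile is continuous off the origin and bounded away from zero. For the remaining range it was conjectured in \cite[Section 5]{FGS} that the defect disappears if $0\le\beta<1$, and that for $\beta=1$ both limits are governed by the condition
\begin{equation}\label{conj}
\p_u\rho(t,0^+)=\p_u\rho(t,0^-)=\tfrac{\alpha}{2}\big(\rho(t,0^+)-\rho(t,0^-)\big).
\end{equation}
The critical case is still listed as open in the recent work \cite{FFG}, and we know of no earlier result for $0<\beta<1$.

We determine both limits under the sole assumption that $ng(n)$ has a limit $\theta\in[0,\infty]$. If $\theta=\infty$, which includes all $\beta<1$ and also arbitrarily fast sites, the defect disappears. If $\theta<\infty$, the hydrodynamic equation is
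\begin{equation}\label{PDE}
\begin{cases}
\p_t\rho=\p_u^2\rho\,,\qquad u\in(0,1),\\
\p_u\rho_t(0^+)=\p_u\rho_t(0^-)=\theta\,\kappa\big(\rho_t(0^-),\rho_t(0^+)\big)\big(\rho_t(0^+)-\rho_t(0^-)\big),\\
\rho_0=\gamma\,,
\end{cases}
\end{equation}
with the function $\kappa$ defined in \eqref{kappa} below. The fluctuations at density $p$ are those of a slow bond of conductance $\theta\kappa(p,p)/n$. We show that $\kappa>1/2$ except at full density, and that $\kappa(p,p)\sim\frac2\pi\log\frac1p$ as $p\downarrow0$. So the critical exponent predicted in \cite{FGS} is correct, but condition \eqref{conj} is not.

The nonlinearity has a simple origin. When the trapped particle escapes to the right, mass crosses the defect only if the vacancy is refilled from the left. This is a race between two half-line exclusion processes, and the right one is favored by the particle that has just escaped. The outcome depends on the time at which each process first hits the origin. Its law is the subject of the target survival problem, whose long-time behavior is studied in \cite{MVK,GMMSB}. Nonlinear Robin conditions have been derived before for slow reservoirs, see for instance \cite{EGN}. There the nonlinearity is a polynomial read off from the jump rates, while here it is produced by the dynamics.

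Our main tool is to use the probability of winning this race as a corrector. Correcting a current by a term in the range of the generator is the principle of the non-gradient method \cite[Chapter 7]{KL}. Here the correction is exact, and the corrected current is bounded, monotone and uniformly close to a local function. We combine it with the entropy method of \cite{GPV}, with replacements across the defect in the spirit of \cite{FGN1,FGN2}, and with a local Boltzmann--Gibbs principle in the spirit of \cite{GJ}.

The paper is organized as follows. Section \ref{s2} states the results. Section \ref{s3} constructs the corrector and studies $\kappa$. Sections \ref{s4} and \ref{s5} treat the hydrodynamics and the fluctuations. Section \ref{s6} returns to the conjecture and lists some open questions.

\section{Statement of results}\label{s2}

\subsection{The model}
The lattice is either $\bb T_n=\bb Z/n\bb Z$ or $\bb Z$, and a configuration $\eta$ assigns $0$ or $1$ to each site. Let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$ exchanged, and put $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$. Given $g=g(n)>0$, the generator of \cite{FGS} is
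\[
\mf L_nf=\mf L^0f+\sum_{y=\pm1}\big\{g\,\eta(0)(1-\eta(y))+\eta(y)(1-\eta(0))\big\}\nabla_{0,y}f\,,
\]
where $\mf L^0=\sum_{x\ne-1,0}\nabla_{x,x+1}$ is the stirring dynamics off the origin. We fix $T>0$ and write $\{\eta_t:t\le T\}$ for the process generated by $n^2\mf L_n$. For $p\in(0,1)$, the product measure $\nu_p$ with densities
\[
m_p(0)=\frac{p}{p+(1-p)g}\,,\qquad m_p(x)=p\quad(x\neq0),
\]
satisfies detailed balance. Our only assumption on the rates is
\begin{equation}\label{theta}
\lim_{n\to\infty}ng(n)=\theta\in[0,\infty].
\end{equation}
Every sequence $g$ satisfies \eqref{theta} along a subsequence, and the proofs apply along subsequences. The results below therefore describe all possible limits.

\subsection{The permeability}
Let $\xi_t$ be the SSEP on $\{1,2,\dots\}$ with exchange rate one, not speeded up. Start it with site $1$ occupied and the other sites occupied independently with probability $a\in[0,1]$. Define
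\begin{equation}\label{kappa}
v_a(t)=E\Big[\exp\Big\{-\int_0^t\xi_s(1)\,ds\Big\}\Big],\qquad
\kappa(a,b)=\int_0^\infty v_a(t)\,v_b(t)\,dt\,.
\end{equation}
Set $\Phi(a,b)=(a-b)\kappa(a,b)$, with $\Phi(0,0)=0$.

\begin{proposition}\label{p:kappa}
\begin{enumerate}
\item[(i)] We have $\frac12\le\kappa(a,b)\le\frac1{a+b}$, and $\kappa(a,b)=\frac12$ only if $a=b=1$.
\item[(ii)] The function $\kappa$ is continuous on $(0,1)^2$. The function $\Phi$ is continuous on $[0,1]^2$, nondecreasing in $a$ and nonincreasing in $b$.
\item[(iii)] As $p\downarrow0$, $\kappa(p,p)=\frac2\pi\log\frac1p+O(1)$.
\end{enumerate}
\end{proposition}

\subsection{Hydrodynamics}
We cut the continuous torus $\bb T$ at the origin and identify it with $[0,1]$, so that $0^+$ is the point $0$ and $0^-$ is the point $1$. Write
\[
[H]=H(0^+)-H(0^-).
\]
Let $\mc H^1$ be the Sobolev space $W^{1,2}(0,1)$. The bracket $\<\cdot,\cdot\>$ denotes the $L^2$ inner product, or the integral of a function against a measure.

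\begin{definition}
Let $\gamma:\bb T\to[0,1]$ be measurable and $\theta<\infty$. A weak solution of \eqref{PDE} is a $[0,1]$-valued function $\rho\in L^2(0,T;\mc H^1)$ such that, for all $t\le T$ and $H\in\mc H^1$,
\begin{equation}\label{weak}
\<\rho_t,H\>-\<\gamma,H\>=-\int_0^t\<\p_u\rho_s,H'\>\,ds+\theta[H]\int_0^t\Phi\big(\rho_s(0^-),\rho_s(0^+)\big)ds\,.
\end{equation}
For $\theta=\infty$ we replace $\mc H^1$ by $\{H\in\mc H^1:[H]=0\}$ in both places and drop the last term.
\end{definition}

Thus $\theta=\infty$ is the periodic heat equation and $\theta=0$ is the Neumann problem. On $\bb T_n$, let $\pi^n_t=\frac1n\sum_x\eta_t(x)\delta_{x/n}$. Initial laws $\mu_n$ are \emph{associated to} $\gamma$ if $\<\pi_0^n,H\>\to\<\gamma,H\>$ in probability for every $H\in C(\bb T)$.

\begin{theorem}\label{t:hydro}
Assume \eqref{theta}. Let $\gamma:\bb T\to[0,1]$ be measurable and let $\mu_n$ be any sequence associated to $\gamma$. Then \eqref{PDE} has a unique weak solution $\rho$, and for all $H\in C(\bb T)$ and $\delta>0$,
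\[
\lim_{n\to\infty}\bb P_{\mu_n}\Big\{\sup_{t\le T}\big|\<\pi^n_t,H\>-\<\rho_t,H\>\big|>\delta\Big\}=0\,.
\]
\end{theorem}

\subsection{Equilibrium density fluctuations}
As in \cite{FGS}, we now take the process on $\bb Z$ started from $\nu_p$, $p\in(0,1)$, with law $\bb P_p$. Put $\chi=p(1-p)$ and
\[
\Y^n_t(H)=\frac1{\sqrt n}\sum_{x\in\bb Z}H\big(\tfrac xn\big)\big(\eta_t(x)-m_p(x)\big).
\]
For $\lambda\in[0,\infty)$, let $\mc S_\lambda$ be the space of right-continuous $H:\bb R\to\bb R$ whose restriction to each open half-line extends to a Schwartz function, and which satisfy
\[
H^{(2k+1)}(0^+)=H^{(2k+1)}(0^-)=\lambda\,[H^{(2k)}]\qquad\text{for all }k\ge0 .
\]
Let $\mc S_\infty=\mc S(\bb R)$. With the Schwartz seminorms of the two half-lines these are nuclear Fr\'echet spaces, and $\mc S_0$ is the space $\mc S_{\rm Neu}(\bb R)$ of \cite{FGS}. Let $\Delta_\lambda:\mc S_\lambda\to\mc S_\lambda$ be the second derivative off the origin, and let
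\[
\mc E_\lambda(H)=\int_{\bb R\setminus\{0\}}H'(u)^2\,du+\lambda[H]^2,
\]
where the last term is absent if $\lambda=\infty$.

\subsection{Ornstein--Uhlenbeck process}
The \emph{Ornstein--Uhlenbeck process of parameter $\lambda$} is the continuous $\mc S_\lambda'$-valued process $\Y$ with the following two properties. First, $\Y_0$ is a centered Gaussian field with covariance $\chi\<G,H\>$. Second, for each $H\in\mc S_\lambda$,
\begin{equation}\label{MP}
\Y_t(H)-\Y_0(H)-\int_0^t\Y_s(\Delta_\lambda H)\,ds
\end{equation}
is a martingale in the filtration of $\Y$, with quadratic variation $2\chi\,t\,\mc E_\lambda(H)$. This is the limit found for the slow bond in \cite{FGN2}.

We recall why its law is unique, using the even--odd decomposition of \cite{FGN2}. Let $0<\lambda<\infty$, and let $H_e$ and $H_o$ be the even and odd parts of $H\in\mc S_\lambda$, restricted to $(0,\infty)$. The boundary conditions say exactly that $H_e$ extends to an even Schwartz function and $G=H_o'-2\lambda H_o$ extends to an odd one. Conversely, $H_o(u)=-\int_0^\infty e^{-2\lambda v}G(u+v)\,dv$. This isomorphism $\mc S_\lambda\simeq\mc S(\bb R)$ commutes with second derivatives. It carries the heat semigroup to a semigroup $P^\lambda_t$ on $\mc S_\lambda$, smooth in $t\ge0$, with generator $\Delta_\lambda$. For $\lambda=0$ one uses the even extension from each half-line instead.

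By the argument of Holley and Stroock \cite{HS}, \cite[Chapter 11]{KL}, the process $s\mapsto\Y_s(P^\lambda_{t-s}H)$ is then a continuous martingale with deterministic quadratic variation. This determines the law of $\Y$, and gives
\begin{equation}\label{cov}
E[\Y_t(H)\Y_0(G)]=\chi\<P_t^\lambda H,G\>\,.
\end{equation}

\begin{theorem}\label{t:fluct}
Assume \eqref{theta}, let $p\in(0,1)$, and put $\lambda=\theta\kappa(p,p)\in[0,\infty]$. Under $\bb P_p$, the sequence $\Y^n$ converges in distribution in $\mc D([0,T],\mc S'_\lambda)$ to the Ornstein--Uhlenbeck process of parameter $\lambda$.
\end{theorem}

For $g(n)=\alpha n^{-\beta}$ with $\beta<1$, the two theorems confirm the conjecture of \cite{FGS}. At $\beta=1$ they refute it.

\begin{corollary}\label{c:false}
Let $g(n)=\alpha/n$ with $\alpha>0$. The hydrodynamic limit does not satisfy \eqref{conj} unless $\gamma(u)=\gamma(1-u)$ almost everywhere. For every $p\in(0,1)$, the limit of $\Y^n$ differs from the Ornstein--Uhlenbeck process of parameter $\alpha/2$.
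\end{corollary}

Below, $C$ and $c$ are positive constants that do not depend on $n$ or on the box sizes $\ell$ and $m$.

\section{The current through the slow site}\label{s3}

We write $\xi$ for a configuration on the nonzero sites, and regard functions of $\xi$ as functions of $\eta$. Let $\xi^\pm$ be $\xi$ with the site $\pm1$ set to be occupied. Let $\Lambda_\ell=\{x:1\le|x|\le\ell\}$, which we also view as a subset of $\bb T_n$ when $n>2\ell$. Denote by $\nu_{a,b}$ the product measure on $\{0,1\}^{\bb Z\setminus\{0\}}$ with density $a$ on the left and $b$ on the right, and put $\<\psi\>_{a,b}=\int\psi\,d\nu_{a,b}$.

\subsection{The corrector}
Run the dynamics $\mf L^0$ from $\xi$, by exchanging the contents of each bond at the rings of a rate one Poisson clock. Attach two further independent rate one clocks to the sites $1$ and $-1$. Let $\tau_\pm$ be the first ring of the clock at $\pm1$ that finds this site occupied. Define
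\[
\varphi(\xi)=P_\xi(\tau_+<\tau_-)
\]
on $\bb Z$, and define $\varphi_n$ in the same way on $\bb T_n$. This is the probability that an empty origin is next filled from the right. Conditioning on the first ring of any clock gives
\begin{equation}\label{poisson}
\mf L^0\varphi_n=\xi(1)(\varphi_n-1)+\xi(-1)\varphi_n\,.
\end{equation}
For $\xi$ on $\bb Z\setminus\{0\}$, let $d_\pm\in\{1,2,\dots,\infty\}$ be the distance from the origin to the nearest particle of $\xi$ on the side $\pm$.

\begin{lemma}\label{l:local}
Let $\xi$ be a configuration on $\bb Z\setminus\{0\}$, and let $\xi'$ agree with $\xi$ on $\Lambda_\ell$. Then
\[
|\varphi(\xi)-\varphi(\xi')|\le C\,(1\wedge d_+\ell^{-3/4})\,(1\wedge d_-\ell^{-3/4}).
\]
The same bound holds for $|\varphi(\xi)-\varphi_n(\xi')|$ if $\xi'$ is a configuration on $\bb T_n\setminus\{0\}$ and $n>2\ell$.
\end{lemma}

\begin{proof}
Use the same clocks in the two systems at the sites $\pm1$ and on the bonds $\{x,x+1\}\subset\Lambda_\ell$ of $\bb Z$. Put $t=\ell^{3/2}$. At a ring of the clock at $\pm1$, trace the content of that site back to time zero, and call the ring bad if this path reaches $\pm\ell$. At a ring that is not bad, both systems have the same occupation at that site.

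The backward path is a reflected random walk, independent of the two site clocks. Hence the expected number of bad rings in $[0,t]$ is at most $Cte^{-c\ell^2/t}\le C\ell^{-3/2}$, which is within the claimed bound.

If there is no bad ring in $[0,t]$, and $\tau_+\wedge\tau_-\le t$ for $\xi$, then the same side wins in both systems. For $\xi$ the times $\tau_+$ and $\tau_-$ are independent. Follow the particle that starts at $d_+$. Until the clock at $1$ finds it there, it moves as a simple random walk, and that ring plays the role of a jump to $0$. So $P_\xi(\tau_+>t)$ is at most the probability that a simple random walk from $d_+$ avoids $0$ up to time $t$, which is at most $C(1\wedge d_+t^{-1/2})$. The same holds on the left.
\end{proof}

Define
\begin{gather*}
c_+(\xi)=(1-\xi(1))(1-\varphi(\xi^+)),\qquad c_-(\xi)=(1-\xi(-1))\varphi(\xi^-),\\
w=c_+-c_-\,,\qquad q=c_++c_-\,.
\end{gather*}
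When the origin is occupied, $gc_+$ is the rate at which its particle leaves to the right and is then replaced from the left. Similarly $gc_-$ is the rate of the opposite passage. Both $c_+$ and $c_-$ vanish at the empty configuration. Let $w_n$ and $q_n$ be the corresponding functions on the torus.

For $\psi\in\{c_+,c_-,w,q\}$, let $\psi^\ell(\xi)=\psi(\xi\mathbf 1_{\Lambda_\ell})$, a local function. Since $\xi^\pm$ has a particle next to the origin, Lemma \ref{l:local} gives
\begin{equation}\label{approx}
\begin{split}
|\psi-\psi^\ell|&\le C\min\big\{\ell^{-3/4},\,(d_++d_-)\,\ell^{-3/2}\big\},\\
\|w_n-w^\ell\|_\infty&\le C\ell^{-3/4}\qquad(n>2\ell).
\end{split}
\end{equation}

\subsection{Properties of the permeability}

\begin{proof}[Proof of Proposition \ref{p:kappa}]
Start the dynamics $\mf L^0$ from $\nu_{a,b}$, which is stationary. We have
\[
1-e^{-\int_0^t\xi_s(1)ds}=\int_0^t\xi_s(1)\,e^{-\int_s^t\xi_r(1)dr}\,ds\,.
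\]
Taking expectations, and arguing likewise on the left, we get
\begin{equation}\label{density}
P(\tau_+\le t)=b\int_0^tv_b(s)\,ds\,,\qquad P(\tau_-\le t)=a\int_0^tv_a(s)\,ds\,.
\end{equation}
If we start from $\xi^+$ instead, then $P(\tau_+>t)=v_b(t)$, and $\tau_+$ is finite and independent of $\tau_-$. Therefore, for $(a,b)\ne(0,0)$,
\begin{equation}\label{race}
\<1-\varphi(\xi^+)\>_{a,b}=a\,\kappa(a,b),\qquad \<\varphi(\xi^-)\>_{a,b}=b\,\kappa(a,b),
\end{equation}
where the second identity follows by symmetry. Since $\xi^\pm$ does not depend on $\xi(\pm1)$,
\begin{equation}\label{means}
\<c_+\>_{a,b}=a(1-b)\kappa(a,b),\qquad \<c_-\>_{a,b}=b(1-a)\kappa(a,b).
\end{equation}
In particular $\<w\>_{a,b}=\Phi(a,b)$, and this also holds at $(0,0)$.

In the stirring construction, adding particles on one side can only decrease the corresponding time $\tau_\pm$. So $\varphi$ is nondecreasing in the occupation variables on the right and nonincreasing in those on the left.

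(i) We have $\varphi(\xi^-)\le\varphi(\xi^+)$, so \eqref{race} gives $(a+b)\kappa\le1$. Moreover $v_a(t)\ge e^{-t}$, with strict inequality if $a<1$ and $t>0$. This gives the lower bound and its equality case.

(ii) By \eqref{approx}, $\<c_\pm\>_{a,b}$ are uniform limits of polynomials in $(a,b)$, which gives both continuity statements. The monotonicity of $\varphi$ shows that $c_+$ and $-c_-$ are nondecreasing in the variables on the left and nonincreasing in those on the right. Hence $\Phi=\<w\>_{a,b}$ is monotone as claimed.

(iii) Let $X$ be the simple random walk with rate one in each direction, and let $k_t(x,y)$ be its kernel when killed at $0$. By reflection and the local limit theorem,
\[
v_0(t)=\sum_{x\ge1}k_t(1,x)=P_0(X_t\in\{0,1\})=(\pi t)^{-1/2}+O(t^{-3/2}).
\]
Call a site $x\ge1$ marked if its initial content is at site $1$ at some ring of the clock at $1$ in $[0,t]$. This has probability $\int_0^tk_s(1,x)\,ds$. The number $N_t$ of marked sites thus has mean $\int_0^tv_0$. Since $N_t^2\le2\sum_{x\text{ marked}}x$ and $\sum_xxk_s(1,x)=1$, we also have $EN_t^2\le2t$. By \eqref{density},
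\[
p\int_0^tv_p=1-E(1-p)^{N_t}\ge pEN_t-\tfrac12p^2EN_t^2\,,
\]
so that $\int_0^t(v_0-v_p)\le pt$.

Let $S=p^{-2}$. Since $v_p\le v_0$ and $v_0$ is nonincreasing, integration by parts gives
\[
0\le\int_0^S(v_0^2-v_p^2)\le2\int_0^Sv_0\,(v_0-v_p)\le2p\int_0^Sv_0=O(1).
\]
By \eqref{density} again, $\int_S^\infty v_p^2\le v_0(S)/p=O(1)$. Finally, $\int_0^Sv_0^2=\frac1\pi\log S+O(1)$.
\end{proof}

\subsection{Martingale decomposition}
Let $J_t$ be the number of jumps of $\eta$ from $0$ to $1$ in $[0,t]$, minus the number of jumps from $1$ to $0$. Let $A_h(\eta)=\sum_{x\ne0}h(x)\eta(x)$, where $h$ decays rapidly if the lattice is $\bb Z$. The net number of jumps from $0$ to $-1$ is $\eta_0(0)-\eta_t(0)-J_t$. Separating the stirring moves from the others, we obtain
\begin{equation}\label{balance}
\begin{split}
A_h(\eta_t)-A_h(\eta_0)={}&\int_0^tn^2\mf L^0A_h(\eta_s)\,ds+M_t^h\\
&+\big(h(1)-h(-1)\big)J_t+h(-1)\big(\eta_0(0)-\eta_t(0)\big).
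\end{split}
\end{equation}
Here $M^h$ is a martingale that jumps only at stirring moves, and
\begin{equation}\label{bulkQV}
\<M^h\>_t=n^2\int_0^t\sum_{x\ne-1,0}\big(h(x+1)-h(x)\big)^2\big(\eta_s(x+1)-\eta_s(x)\big)^2ds\,.
\end{equation}
The next proposition describes $J_t$, and is the key to both theorems.

\begin{proposition}\label{p:current}
Consider either the process on $\bb Z$ under $\bb P_p$, or the process on $\bb T_n$ with any initial law and with $w_n,q_n$ in place of $w,q$. There is a martingale $M$, with $M_0=0$ and jumps bounded by one, such that
\[
\Big|J_t-n^2g\int_0^t\eta_s(0)\,w(\eta_s)\,ds-M_t\Big|\le1\,.
\]
It jumps at a stirring move only if the origin is empty. For $t\le T$,
\[
\bb E\<M\>_t\le C(1+n^2g),\qquad
\bb E\Big|\<M\>_t-n^2g\int_0^t\eta_s(0)\,q(\eta_s)\,ds\Big|\le C(1+n^2g)^{1/2}.
\]
\end{proposition}

\begin{proof}
On the torus we write $\varphi$ for $\varphi_n$. Let
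\[
U=(1-\eta(0))\,\varphi\,,\qquad \widetilde U=(1-\eta(0))\,\varphi(1-\varphi).
\]
On $\bb Z$ these functions are not local, so we first justify the calculus. View $\varphi_{2R+1}$ as a function of the variables in $\Lambda_R$. By Lemma \ref{l:local}, it converges to $\varphi$ almost surely as $R\to\infty$, and for $x\neq-1,0$,
\[
|\nabla_{x,x+1}\varphi_{2R+1}|\le Cd_+d_-|x|^{-3/2},\qquad |\nabla_{R,-R}\,\varphi_{2R+1}|\le Cd_+d_-R^{-3/2},
\]
uniformly in $R$. Under $\nu_p$ the variables $d_\pm$ are geometric. By dominated convergence, \eqref{poisson} holds almost surely for $\varphi$. By stationarity, Dynkin's formula and the formula for the predictable bracket also pass from these local approximations to $U$ and $\widetilde U$.

By \eqref{poisson},
\[
\mf L_nU=-(1-\eta(0))\,\xi(1)+g\eta(0)\big\{(1-\xi(1))\varphi(\xi^+)+(1-\xi(-1))\varphi(\xi^-)\big\}.
\]
The drift of $J$ is $n^2\{g\eta(0)(1-\xi(1))-(1-\eta(0))\xi(1)\}$. Hence $Z_t=J_t-U(\eta_t)+U(\eta_0)$ has drift $n^2g\,\eta(0)w$. We let $M$ be its martingale part. The jumps of $Z$ are:
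\begin{itemize}
\item $-(1-\eta(0))\nabla_{x,x+1}\varphi$ at a stirring move;
\item $-(1-\varphi)$, resp.\ $\varphi$, when the origin is filled from the right, resp.\ left;
\item $1-\varphi(\xi^+)$, resp.\ $-\varphi(\xi^-)$, when its particle leaves to the right, resp.\ left.
\end{itemize}
Thus $\<M\>_t=n^2\int_0^t\Gamma(\eta_s)\,ds$, where
\begin{align*}
\Gamma&=(1-\eta(0))\,\Gamma_0+g\eta(0)\big\{(1-\xi(1))(1-\varphi(\xi^+))^2+(1-\xi(-1))\varphi(\xi^-)^2\big\},\\
\Gamma_0&=\sum_{x\ne-1,0}(\nabla_{x,x+1}\varphi)^2+\xi(1)(1-\varphi)^2+\xi(-1)\varphi^2 .
\end{align*}
From \eqref{poisson} and $\mf L^0\varphi^2=2\varphi\mf L^0\varphi+\sum(\nabla_{x,x+1}\varphi)^2$ we find
\[
\big(\mf L^0-\xi(1)-\xi(-1)\big)\big[\varphi(1-\varphi)\big]=-\Gamma_0\,.
\]
It follows that $\Gamma+\mf L_n\widetilde U=g\,\eta(0)q$. If $\widetilde M$ is the Dynkin martingale of $\widetilde U$, this reads
\[
\<M\>_t=n^2g\int_0^t\eta_s(0)q(\eta_s)\,ds-\widetilde U(\eta_t)+\widetilde U(\eta_0)+\widetilde M_t\,.
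\]
Taking expectations gives the first estimate. In each of the three cases above, the jump of $\widetilde U$ is no larger in modulus than that of $Z$. So $\<\widetilde M\>\le\<M\>$, which gives the second estimate.
\end{proof}

\section{Hydrodynamics}\label{s4}

We prove Theorem \ref{t:hydro} by showing tightness, identifying the limit points as weak solutions, and proving uniqueness. Existence of a weak solution follows, since every $\gamma$ has an associated sequence.

The process is attractive \cite[Subsection 3.5]{FGS}. Two coupled copies that initially differ only at the origin differ at exactly one site at all times. We may therefore assume that
\begin{equation}\label{start}
\eta_0(0)=1\ \text{ if }g\le1,\qquad \eta_0(0)=0\ \text{ if }g>1 .
\end{equation}

\subsection{Tightness}
Let $\mc C$ be the set of smooth functions on $[0,1]$ that are constant near each endpoint. For $H\in\mc C$, take $h(x)=H(x/n)$, $1\le x\le n-1$, in \eqref{balance}. By \eqref{bulkQV}, $\<M^h/n\>_T\le C/n$. Hence
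\begin{equation}\label{micro}
\<\pi^n_t,H\>-\<\pi^n_0,H\>=\int_0^t\<\pi^n_s,H''\>\,ds+[H]\,\frac{J_t}n+o(1),
\end{equation}
where the error vanishes in probability, uniformly in $t\le T$.

The functions $H\in\mc C$ with $[H]=0$ are dense in $C(\bb T)$. For them, \eqref{micro} shows that $\<\pi^n_t,H\>$ is uniformly Lipschitz in $t$ up to a vanishing error. So $\pi^n$ is tight in the Skorohod space of measure-valued paths \cite[Chapter 4]{KL}, and its limit points have continuous paths. By the exclusion rule they are of the form $\rho_t(u)du$ with $0\le\rho\le1$, and $\rho_0=\gamma$. From now on we work along a subsequence that converges in law to such a $\rho$.

\subsection{Dirichlet form}
The estimates of this subsection hold on both lattices and for every $p$. Let $\|\cdot\|$ be the norm of $L^2(\nu_p)$, and let $\mf D_n(F)=-\int F\mf L_nF\,d\nu_p$. This is one half of the mean of the sum, over all moves, of the rate times the squared increment of $F$.

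Let $\Pi_m\psi$ be the average of $\psi$ over the permutations of $\Lambda_m$ that preserve each side of the origin. On the torus we assume $2m<n$.

\begin{lemma}\label{l:dir}
Let $F$ be a local function and let $f$ be a local density with respect to $\nu_p$.
\begin{enumerate}
\item[(a)] If $x,y\in\Lambda_m$ have the same sign, then $\|\nabla_{x,y}F\|^2\le8m\,\mf D_n(F)$.
\item[(b)] $\|\nabla_{-1,1}F\|^2\le8(1+1/g)\,\mf D_n(F)$.
\item[(c)] If $\psi$ depends only on $\Lambda_\ell$ and $m\ge\ell$, then
\begin{align*}
\Big|\int(\psi-\Pi_m\psi)F\,d\nu_p\Big|&\le C\ell\,\|\psi\|\,\big(m\,\mf D_n(F)\big)^{1/2},\\
\Big|\int(\psi-\Pi_m\psi)f\,d\nu_p\Big|&\le C\ell\,\|\psi\|_\infty\big(m\,\mf D_n(\sqrt f)\big)^{1/2}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\nu_p$ is invariant under every finite permutation $\sigma$ of the nonzero sites. By the Cauchy--Schwarz inequality,
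\begin{equation}\label{CS}
\int|f\circ\sigma-f|\,d\nu_p\le2\,\|\sqrt f\circ\sigma-\sqrt f\|\,.
\end{equation}

(a) The transposition of $x$ and $y$ is a product of nearest-neighbor transpositions that uses each bond between them at most twice. Apply the triangle and Cauchy--Schwarz inequalities.

(b) Suppose that $\eta(1)\ne\eta(-1)$. Let $\eta^*$ agree with $\eta$ outside $\{-1,0,1\}$, and let it equal $(1,0,1)$ there if $\eta(0)=1$, and $(0,1,0)$ if $\eta(0)=0$. Both $\eta$ and $\eta^{-1,1}$ jump to $\eta^*$, at rate $g$ in the first case and at rate one in the second. Hence
\[
\|\nabla_{-1,1}F\|^2\le4\int_{\{\eta(1)\ne\eta(-1)\}}\big(F(\eta^*)-F(\eta)\big)^2d\nu_p\le\frac{8}{1\wedge g}\,\mf D_n(F).
\]

(c) A sign-preserving injection of $\Lambda_\ell$ into $\Lambda_m$ extends to a product $\sigma$ of at most $2\ell$ transpositions of the type in (a). So $\Pi_m\psi$ is an average of functions $\psi\circ\sigma$ with such $\sigma$. Now use
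\[
\int(\psi\circ\sigma-\psi)F\,d\nu_p=\int\psi\,(F\circ\sigma^{-1}-F)\,d\nu_p\,,
\]
together with (a), and with \eqref{CS} for the second bound.
\end{proof}

\subsection{Entropy}
In the rest of this section the reference measure is $\nu=\nu_{1/2}$. Every configuration satisfying \eqref{start} has $\nu$-mass at least $2^{-n}$. So the relative entropy of $\mu_n$ with respect to $\nu$ is at most $n\log2$, whatever $g$ is.

Let $V_1,\dots,V_k$ be bounded functions of $(s,\eta)$, and let $B>0$. The entropy inequality and the Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{KL} give
\begin{equation}\label{FK}
\begin{split}
\bb E_{\mu_n}\Big[\max_i\int_0^tV_i(s,\eta_s)\,ds\Big]\le{}&\frac{n\log2+\log k}{Bn}\\
&+\max_i\int_0^t\sup_f\Big\{\int V_i(s,\cdot)f\,d\nu-\frac nB\,\mf D_n(\sqrt f)\Big\}ds\,,
\end{split}
\end{equation}
where $f$ runs over densities. Suppose that $|\int Vf\,d\nu|\le K\,\mf D_n(\sqrt f)^{1/2}$ for all densities $f$. Applying \eqref{FK} to $\pm V$ with $B=\sqrt n/K$, we get
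\begin{equation}\label{L1}
\bb E_{\mu_n}\Big|\int_0^tV(\eta_s)\,ds\Big|\le\frac{CK}{\sqrt n}\,.
\end{equation}

\begin{proposition}\label{p:repl}
Almost surely $\rho\in L^2(0,T;\mc H^1)$. If $\psi$ is a local function of $\xi$ and $t\le T$, then, jointly with $\pi^n$,
\[
\int_0^t\psi(\eta_s)\,ds\ \longrightarrow\ \int_0^t\<\psi\>_{\rho_s(0^-),\rho_s(0^+)}\,ds\qquad\text{in law.}
\]
\end{proposition}

\begin{proof}
For $G\in C_c^\infty((0,T)\times(0,1))$, let
\[
V(s,\eta)=\sum_xG(s,\tfrac xn)\big(\eta(x)-\eta(x+1)\big)-\frac2n\sum_xG(s,\tfrac xn)^2 .
\]
By \eqref{CS}, $|\int(\eta(x)-\eta(x+1))f\,d\nu|\le2\|\nabla_{x,x+1}\sqrt f\|$ for $x\ne-1,0$. Hence $\int Vf\,d\nu\le n\mf D_n(\sqrt f)$ for large $n$. Take a $C^1$-dense sequence $G_1=0,G_2,\dots$, apply \eqref{FK} with $B=1$, and let first $n$ and then $k$ tend to infinity. We obtain
\[
E\Big[\sup_i\int_0^T\big\{\<\rho_s,\p_uG_i\>-2\<G_i,G_i\>\big\}ds\Big]\le\log2\,.
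\]
The Riesz representation theorem gives the first claim.

Let $m=\lfloor\eps n\rfloor$. By Lemma \ref{l:dir}(c) and \eqref{L1}, replacing $\psi$ by $\Pi_m\psi$ in the time integral costs at most $C_\psi\sqrt\eps$ in $L^1$. Put $a_s=\eps^{-1}\pi^n_s([-\eps,0))$ and $b_s=\eps^{-1}\pi^n_s((0,\eps])$. Comparing sampling with and without replacement gives
\[
|\Pi_m\psi(\eta_s)-\<\psi\>_{a_s,b_s}|\le C_\psi/m\,.
\]
Since $\<\psi\>_{a,b}$ is a polynomial, $\int_0^t\<\psi\>_{a_s,b_s}ds$ is a function of the path $\pi^n$ that is continuous at paths of absolutely continuous measures. It therefore converges, jointly with $\pi^n$, to the same function of $\rho$. As $\eps\downarrow0$, the latter converges almost surely to the stated limit, because $\rho_s\in\mc H^1$ for almost every $s$.
\end{proof}

\subsection{Hydrodynamic limit for $\theta=\infty$}
By Lemma \ref{l:dir}(b), \eqref{CS} and \eqref{L1},
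\[
\bb E_{\mu_n}\Big|\int_0^t\big(\eta_s(1)-\eta_s(-1)\big)ds\Big|\le C\Big(\frac1n+\frac1{ng}\Big)^{1/2}\longrightarrow0\,.
\]
Proposition \ref{p:repl} then gives $\int_0^t[\rho_s]\,ds=0$ for all $t$, so $[\rho_s]=0$ for almost every $s$.

For $H\in\mc C$ with $[H]=0$, we pass to the limit in \eqref{micro} and integrate by parts. This gives \eqref{weak} without its last term. A countable family of such $H$ is dense in $\{H\in\mc H^1:[H]=0\}$, so $\rho$ is almost surely a weak solution.

\subsection{Hydrodynamic limit for $\theta<\infty$}
Now $g\to0$. We claim that, for each fixed $x\ne0$,
\begin{equation}\label{occupied}
\lim_{n\to\infty}\bb E_{\mu_n}\int_0^T(1-\eta_s(0))\,\eta_s(x)\,ds=0\,.
\end{equation}
The number of jumps into the origin exceeds the number of jumps out of it by at most one. Taking expectations,
\[
n^2\,\bb E_{\mu_n}\int_0^T(1-\eta_s(0))\big(\eta_s(1)+\eta_s(-1)\big)ds\le2n^2gT+1\,,
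\]
which proves \eqref{occupied} for $x=\pm1$. For other $x$, apply \eqref{L1} to $V=(1-\eta(0))(\eta(x)-\eta(\sgn x))$. By Lemma \ref{l:dir}(a) and \eqref{CS} we may take $K=C\sqrt{|x|}$, and the claim follows.

The function $w^\ell$ vanishes when $\Lambda_\ell$ is empty, so $|w^\ell|\le\sum_{x\in\Lambda_\ell}\eta(x)$. Thus \eqref{occupied} allows us to replace $\eta(0)w^\ell$ by $w^\ell$, with no lower bound on the density. Together with Proposition \ref{p:current} and \eqref{approx}, this gives
\[
\limsup_{n\to\infty}\bb E_{\mu_n}\Big|\frac{J_t}n-\theta\int_0^tw^\ell(\eta_s)\,ds\Big|\le C\ell^{-3/4}.
\]
Apply Proposition \ref{p:repl} to $w^\ell$ and let $\ell\to\infty$. Since $\<w^\ell\>_{a,b}\to\Phi(a,b)$ uniformly, we conclude that, jointly with $\pi^n$,
\[
\frac{J_t}n\ \longrightarrow\ \theta\int_0^t\Phi\big(\rho_s(0^-),\rho_s(0^+)\big)ds\qquad\text{in law.}
\]
We can now pass to the limit in \eqref{micro}. The jump of $H$ at the origin causes no difficulty, because the limiting measures have no atoms. So \eqref{weak} holds almost surely for each $t$ and each $H\in\mc C$. By continuity in $t$ and density of $\mc C$ in $\mc H^1$, $\rho$ is almost surely a weak solution.

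\subsection{Uniqueness of weak solutions}
Let $\theta<\infty$, and let $\rho$ and $\rho'$ be weak solutions with the same initial profile. Denote their values at $(0^-,0^+)$ by $(a,b)$ and $(a',b')$, which are functions of time. The difference $\zeta=\rho-\rho'$ lies in $L^2(0,T;\mc H^1)$ and vanishes at time zero. By \eqref{weak}, $\p_t\zeta\in L^2(0,T;(\mc H^1)')$.

Let $S_\eps(r)=\sqrt{r^2+\eps^2}-\eps$. After the usual mollification in time, we may use $S_\eps'(\zeta_s)$ as a test function. The bulk term is $-\iint S_\eps''(\zeta)(\p_u\zeta)^2\le0$. Dropping it and letting $\eps\downarrow0$, we get
\[
\int_0^1|\zeta_t|\,du\le\theta\int_0^t\big(\Phi(a,b)-\Phi(a',b')\big)\big(\sgn(b-b')-\sgn(a-a')\big)ds\,,
\]
with $\sgn0=0$. If the second factor is positive, then $b\ge b'$ and $a\le a'$, so the first factor is nonpositive by Proposition \ref{p:kappa}(ii). The case of a negative second factor is symmetric. Hence $\zeta=0$. For $\theta=\infty$ the same argument applies with no boundary term.

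All limit points of $\pi^n$ therefore equal the same continuous deterministic path, and Theorem \ref{t:hydro} follows. \qed

\section{Equilibrium density fluctuations}\label{s5}

In this section the process evolves on $\bb Z$ under $\bb P_p$. We write $\kappa=\kappa(p,p)$ and $\lambda=\theta\kappa$.

\subsection{A Boltzmann--Gibbs principle at the slow site}
Define the seminorm
\[
\tn{V}=\bb E_p\Big[\sup_{t\le T}\Big(\sqrt n\int_0^tV(\eta_s)\,ds\Big)^2\Big]^{1/2}.
\]
By stationarity, $\tn V\le T\sqrt n\,\|V\|$. We also use the Kipnis--Varadhan inequality \cite[Lemma 2.4]{KLO}, which here reads as follows. If $|\int VF\,d\nu_p|\le K\,\mf D_n(F)^{1/2}$ for all local $F$, then
\begin{equation}\label{KV}
\tn V\le CK/\sqrt n\,.
\end{equation}

\begin{lemma}\label{l:BG}
Let $\psi$ depend only on $\Lambda_\ell$, with $\<\psi\>_{p,p}=0$. Then $\tn\psi\le C\ell\|\psi\|$ for all $n$. If both partial derivatives of $\<\psi\>_{a,b}$ also vanish at $(p,p)$, then $\tn\psi\to0$.
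\end{lemma}

\begin{proof}
Expand $\psi=\sum_{A\subset\Lambda_\ell}\hat\psi_Ae_A$ in the orthonormal functions $e_A=\prod_{x\in A}(\eta(x)-p)/\sqrt\chi$. Say that $A$ has type $(i,j)$ if it has $i$ negative and $j$ positive elements. Then $\Pi_me_A$ is the average of $e_{A'}$ over the sets $A'\subset\Lambda_m$ of the same type. Hence
\[
\|\Pi_m\psi\|^2=\sum_{i,j\le\ell}\binom mi^{-1}\binom mj^{-1}\Big(\sum_{A\text{ of type }(i,j)}\hat\psi_A\Big)^2 .
\]
By the Cauchy--Schwarz inequality, the term $(i,j)$ is at most $(\ell/m)^{i+j}$ times the sum of $\hat\psi_A^2$ over that type. The inner sums are, up to nonzero factors, the Taylor coefficients of $\<\psi\>_{a,b}$ at $(p,p)$. So $\|\Pi_m\psi\|\le(\ell/m)^{r/2}\|\psi\|$, with $r=1$ under the first hypothesis and $r=2$ under the second.

Use Lemma \ref{l:dir}(c) and \eqref{KV} for $\psi-\Pi_m\psi$, and the stationary bound for $\Pi_m\psi$. For $m\ge\ell$ this gives
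\[
\tn\psi\le C\|\psi\|\Big(\ell\sqrt{m/n}+\sqrt n\,(\ell/m)^{r/2}\Big).
\]
For the first claim take $m=n$ if $n\ge\ell$, and use the stationary bound if $n<\ell$. For the second take $m=\lceil n^{2/3}\rceil$.
\end{proof}

\begin{proposition}\label{p:BG}
The sequences $\tn w$ and $\tn{q-2\chi\kappa}$ are bounded, and
\[
\lim_{n\to\infty}\tn{\,w-\kappa\,(\eta(-1)-\eta(1))\,}=0\,.
\]
\end{proposition}

\begin{proof}
By \eqref{means}, $\<w\>_{p,p}=0$ and $\<q\>_{p,p}=2\chi\kappa$. Let $\ell$ run over the powers of two. By \eqref{approx}, the norm of $w-w^\ell$ in $L^2(\nu_{a,b})$ is at most $C\ell^{-3/2}$, locally uniformly in $(a,b)\in(0,1)^2$. Apply Lemma \ref{l:BG} to the centered versions of the differences $w^{2\ell}-w^\ell$ and sum over scales. We get
\begin{equation}\label{tail}
\sup_n\tn{\,w-w^\ell+\<w^\ell\>_{p,p}\,}\le C\ell^{-1/2}.
\end{equation}
The same argument applies to $q$. Taking $\ell=1$ and using Lemma \ref{l:BG} once more proves the boundedness claims.

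If $\psi$ depends only on $\Lambda_\ell$, then $b(1-b)\,\p_b\<\psi\>_{a,b}$ is the covariance of $\psi$ and $\sum_{x=1}^\ell\eta(x)$, and similarly for $\p_a$. So the partial derivatives of $\<w^{2\ell}-w^\ell\>_{a,b}$ are $O(\ell^{-1})$, locally uniformly. It follows that $\Phi$ is $C^1$ on $(0,1)^2$, and that the gradient $(\kappa_-^\ell,\kappa_+^\ell)$ of $\<w^\ell\>_{a,b}$ at $(p,p)$ converges to that of $\Phi$. Since $\Phi(a,b)=(a-b)\kappa(a,b)$ with a continuous second factor, the limit is $(\kappa,-\kappa)$.

For fixed $\ell$, the second part of Lemma \ref{l:BG} applies to
\[
w^\ell-\<w^\ell\>_{p,p}-\kappa_-^\ell(\eta(-1)-p)-\kappa_+^\ell(\eta(1)-p).
\]
By \eqref{tail}, and the first part of the lemma for $\eta(\pm1)-p$, the upper limit of the seminorm in the statement is at most $C(\ell^{-1/2}+|\kappa_-^\ell-\kappa|+|\kappa_+^\ell+\kappa|)$. Let $\ell\to\infty$.
\end{proof}

\subsection{The martingale problem}
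Fix $H\in\mc S_\lambda$, and write $H'(0)$ for the common value of $H'(0^\pm)$. Define
\[
h(\pm1)=H(0^\pm),\qquad h(\pm x)=H\big(\pm\tfrac{x-1}n\big)\quad(x\ge2).
\]
Then $\Y^n_t(H)=n^{-1/2}\sum_{x\ne0}h(x)(\eta_t(x)-p)+O(n^{-1/2})$. The coefficients of the linear function $\mf L^0A_h$ sum to zero, so Taylor's formula gives
\[
n^{3/2}\mf L^0A_h(\eta_s)=\Y^n_s(\Delta_\lambda H)+\sqrt n\,H'(0)\big(\eta_s(1)-\eta_s(-1)\big)+O(n^{-1/2}).
\]
Both errors are uniform in the configuration. By \eqref{balance} and Proposition \ref{p:current},
\begin{equation}\label{decomp}
\Y^n_t(H)=\Y^n_0(H)+\int_0^t\Y^n_s(\Delta_\lambda H)\,ds+\mc M^n_t+\mc R^n_t+O(n^{-1/2}),
\end{equation}
where $\mc M^n=(M^h+[H]M)/\sqrt n$ and
\[
\mc R^n_t=\sqrt n\int_0^t\Big\{H'(0)\big(\eta_s(1)-\eta_s(-1)\big)+[H]\,ng\,\eta_s(0)\,w(\eta_s)\Big\}ds\,.
\]

\begin{lemma}\label{l:rest}
$\sup_{t\le T}|\mc R^n_t|\to0$ in probability.
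\end{lemma}

\begin{proof}
If $\theta=\infty$, then $[H]=0$. By Lemma \ref{l:dir}(b) and \eqref{KV},
\[
\tn{\eta(1)-\eta(-1)}\le C\Big(\frac1n+\frac1{ng}\Big)^{1/2}\longrightarrow0\,.
\]
If $\theta<\infty$, then $H'(0)=\theta\kappa[H]$, and the integrand equals $[H]$ times
\[
\theta\big\{w-\kappa(\eta(-1)-\eta(1))\big\}+(ng-\theta)\,w-ng\,(1-\eta(0))\,w\,.
\]
The first two terms are negligible by Proposition \ref{p:BG}. Since $\nu_p\{\eta(0)=0\}\le Cg\le C/n$, the third contributes $O(n^{-1/2})$ to the expected supremum.
\end{proof}

\begin{lemma}\label{l:mart}
The martingales $\mc M^n$ are bounded in $L^2$, and converge in law to a Brownian motion of variance $2\chi\mc E_\lambda(H)$ per unit time.
\end{lemma}

\begin{proof}
The $L^2$ bound follows from \eqref{bulkQV} and Proposition \ref{p:current}. The jumps of $\mc M^n$ are $O(n^{-1/2})$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, it suffices to show that $\<\mc M^n\>_t\to2\chi t\,\mc E_\lambda(H)$ in probability for each $t$.

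By \eqref{bulkQV}, the time derivative of $\<M^h\>/n$ is bounded. Under the product measure $\nu_p$ its variance is $O(1/n)$ and its mean tends to $2\chi\int(H')^2$. Thus $\<M^h\>_t/n\to2\chi t\int(H')^2$. This ends the proof if $\theta=\infty$.

Let $\theta<\infty$. By Proposition \ref{p:BG}, $\int_0^tq(\eta_s)ds\to2\chi\kappa t$ in $L^2$. Since $\nu_p\{\eta(0)=0\}\to0$, Proposition \ref{p:current} gives $\<M\>_t/n\to2\chi\lambda t$. The martingales $M^h$ and $M$ jump together only while the origin is empty. So the Kunita--Watanabe inequality gives
\[
\frac1n\big|\<M^h,M\>_t\big|\le C\Big(\int_0^t(1-\eta_s(0))\,ds\Big)^{1/2}\Big(\frac{\<M\>_t}n\Big)^{1/2}\longrightarrow0
\]
in probability.
\end{proof}

\subsection{Tightness and characterization of limit points}
By the central limit theorem for independent variables, $\Y^n_0$ converges to the Gaussian field with covariance $\chi\<G,H\>$. By stationarity, the increment over $[r,t]$ of the integral in \eqref{decomp} has second moment at most $C(t-r)^2$, so this integral is tight in $C[0,T]$. By Lemmas \ref{l:rest} and \ref{l:mart}, $\Y^n(H)$ is then tight for each $H\in\mc S_\lambda$, with continuous limit points. Since $\mc S_\lambda$ is a nuclear Fr\'echet space, Mitoma's criterion \cite{Mit} shows that $\Y^n$ is tight in $\mc D([0,T],\mc S'_\lambda)$, with continuous limit points.

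Let $\Y$ be a limit point. By \eqref{decomp} and Lemma \ref{l:rest}, $\mc M^n$ converges, jointly with $\Y^n$, to the process \eqref{MP}. The $\mc M^n$ are $L^2$-bounded martingales in filtrations to which $\Y^n$ is adapted. Hence \eqref{MP} is a martingale in the filtration of $\Y$. By Lemma \ref{l:mart}, its quadratic variation is $2\chi t\,\mc E_\lambda(H)$. So $\Y$ is the Ornstein--Uhlenbeck process of parameter $\lambda$, which proves Theorem \ref{t:fluct}. \qed

\section{The conjecture and open questions}\label{s6}

\begin{proof}[Proof of Corollary \ref{c:false}]
Let $\rho$ be the weak solution of \eqref{PDE} with $\theta=\alpha$, and put $a_s=\rho_s(0^-)$ and $b_s=\rho_s(0^+)$. Suppose that $\rho$ satisfies \eqref{conj} in the weak sense of \cite[Section 6]{FGS}. This means that
\[
\<\rho_t,H\>-\<\gamma,H\>=\int_0^t\<\rho_s,H''\>\,ds
\]
for all $H\in C^2[0,1]$ with $H'(0^\pm)=\frac\alpha2[H]$. Choose such an $H$ with $[H]=1$, integrate by parts, and compare with \eqref{weak}. We get $\Phi(a_s,b_s)=\frac12(a_s-b_s)$ for almost every $s$. By Proposition \ref{p:kappa}(i), this forces $a_s=b_s$.

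The last term of \eqref{weak} then vanishes, so $\rho$ solves the Neumann problem. That is, $\rho_t(u)=\sum_k\hat\gamma_ke^{-\pi^2k^2t}\cos(\pi ku)$, where $\hat\gamma_k$ are the cosine coefficients of $\gamma$. The identity $a_t=b_t$ becomes $\sum_{k\text{ odd}}\hat\gamma_ke^{-\pi^2k^2t}=0$. By analyticity it holds for all $t>0$, so $\hat\gamma_k=0$ for odd $k$. Hence $\gamma(u)=\gamma(1-u)$ almost everywhere.

For the fluctuations, $\lambda=\alpha\kappa(p,p)$ is strictly larger than $\lambda'=\alpha/2$. Both $P^\lambda$ and $P^{\lambda'}$ extend to self-adjoint contraction semigroups on $L^2(\bb R)$. They cannot have the same generator, because
\[
\<\Delta_\lambda H,G\>-\<H,\Delta_{\lambda'}G\>=(\lambda'-\lambda)[H][G]\qquad\text{for }H\in\mc S_\lambda,\ G\in\mc S_{\lambda'}.
\]
The space $C_c^\infty(\bb R\setminus\{0\})$ is dense in $L^2(\bb R)$ and lies in both spaces of test functions. The covariances \eqref{cov} therefore differ on it.
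\end{proof}

Several questions are not addressed here. At the critical point it is natural to ask for the fluctuations out of equilibrium and for the large deviations. In view of \eqref{means}, we expect the defect to act in both problems as a bond crossed at rates $g\,a(1-b)\kappa(a,b)$ and $g\,b(1-a)\kappa(a,b)$, but we have no proof of this. We also do not know whether $\kappa$ has a closed form.

\end{document}
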